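\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\title{Complete intersection degenerations of weighted Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a smooth Fano weighted complete intersection, of any dimension, codimension and index,
is never destabilized by a degeneration to a weighted complete intersection, however many new variables the degeneration needs.
For quasismooth hypersurfaces, such degenerations give a new obstruction to K\"ahler--Einstein metrics.
In every dimension $n\geqslant 8$, we find a family with no K\"ahler--Einstein member,
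whose general member is stable with respect to all degenerations to hypersurfaces.
\end{abstract}

\maketitle

We work over $\mathbb{C}$, and all Fano varieties below have dimension at least two.

\section{Introduction}
\label{section:intro}

Let $X$ be a quasismooth well-formed complete intersection of dimension $n$ and multidegree $(d_1,\ldots,d_c)$ in $\mathbb{P}(a_1,\ldots,a_N)$,
and let $R$ be its graded coordinate ring. Put
$$
I=\sum_{i=1}^N a_i-\sum_{j=1}^c d_j,\qquad \mu=\frac{I}{n+1},
$$
and suppose that $I>0$. Then $X$ is a Fano variety with $-K_X\sim\mathcal{O}_X(I)$.
The basic problem is to decide whether $X$ has an orbifold K\"ahler--Einstein metric.

For surfaces in weighted projective three-spaces, this study was started by Johnson and Koll\'ar \cite{JK}.
Cheltsov, Park and Shramov \cite{CPS} finished the case $I=1$ using $\delta$-invariants,
and conjectured that the metric also exists for $I=2$ and $I=3$.
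Kim and Won \cite{KW} found counterexamples, and Jeong, Kim and Won \cite{JKW} have recently treated all indices.
In higher dimensions, two questions stand out.

The first one is whether every \emph{smooth} $X$, other than a projective space or a quadric, is K-stable
(see \cite{XZ,CDD} for the case of ordinary projective space).
For ordinary hypersurfaces, this is known when $I\leqslant 2$ or $n\geqslant I^3$ by \cite{Fu1,AZ1,AZ2}.
It is also known in degrees three and four, and when $n$ is at most twice the degree; see \cite{LX} and the references there.
Smooth weighted hypersurfaces with $I\leqslant 2$ are treated in \cite{ST}, and general complete intersections are studied in \cite{CDD}.
These results restrict the variety. We keep $X$ arbitrary and restrict the degeneration instead.

A finitely generated $\mathbb{Z}$-filtration on the graded ring $R$ defines a test configuration of $X$ with central fiber $\mathrm{Proj}(\mathrm{gr}\,R)$.
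We call it a \emph{complete intersection degeneration} if the ring $\mathrm{gr}\,R$ is a complete intersection,
and a \emph{hypersurface degeneration} if $\mathrm{gr}\,R$ is a hypersurface ring.
In the first case, we do not bound the number or the degrees of the generators of $\mathrm{gr}\,R$.
In both cases, this ring may be non-reduced.
A standard example is the degeneration of a hypersurface $q^2=g$ to the complete intersection $q=y^2-g=0$, where $y$ is a new variable.
Limits of this shape occur in K-moduli spaces, see \cite{OSS,ADL}.

\begin{theorem}
\label{theorem:smooth}
Suppose that $X$ is smooth. Then every complete intersection degeneration of $X$ has non-negative Donaldson--Futaki invariant.
If $X$ is neither a projective space nor a quadric, then this invariant is positive for every non-trivial complete intersection degeneration.
\end{theorem}

Recall that $\delta(X)$ is the infimum of the ratios $A_X(E)/S_X(E)$ over all prime divisors $E$ over $X$,
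where $A_X(E)$ is the log discrepancy and $S_X(E)$ is the expected vanishing order of $-K_X$.
If the filtration defined by $E$ is finitely generated, then its Donaldson--Futaki invariant is a positive multiple of $A_X(E)-S_X(E)$ by \cite{Fu2}.
This gives

\begin{corollary}
\label{corollary:smooth}
Suppose that $X$ is smooth, and is neither a projective space nor a quadric.
Then $A_X(E)>S_X(E)$ for every prime divisor $E$ over $X$ such that $\mathrm{gr}_E R$ is a finitely generated complete intersection ring.
\end{corollary}

The second question concerns \emph{singular} hypersurfaces, for which the metric often does not exist.
The best known reason is the Lichnerowicz obstruction of Gauntlett, Martelli, Sparks and Yau \cite{GMSY}:
existence of the metric implies $\mu\leqslant\min a_i$.
For Brieskorn--Pham links, the strict form of this inequality is also sufficient \cite{LST}.
More generally, one can test $X$ against all one-parameter groups of automorphisms of its ambient space, as in \cite[\S4.4]{CXY}.
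These give exactly the hypersurface degenerations.
For cones over surfaces, Xie and Yau conjectured that certain degenerations of this kind suffice to decide K-stability \cite[Conjecture~1]{XY}.
We show that in high dimensions all of them together do not suffice, even for the general member of a family.

\begin{theorem}
\label{theorem:singular}
Let $n\geqslant 8$, and consider hypersurfaces of degree $45$ in
$$
\mathbb{P}\big(\underbrace{3,\ldots,3}_{n-6},5,5,5,5,5,5,14,21\big).
$$
The general one is a quasismooth well-formed Fano $n$-fold with $\mu<3$. Moreover, the following assertions hold.
\begin{enumerate}
\item Every non-trivial hypersurface degeneration of a general member has positive Donaldson--Futaki invariant.
\item Every quasismooth member is K-unstable, and hence has no orbifold K\"ahler--Einstein metric.
\end{enumerate}
\end{theorem}

Consequently, none of the corresponding links carries a Sasaki--Einstein metric compatible with its natural Reeb field and transverse complex structure.
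The instability comes from an explicit inequality, Proposition~\ref{proposition:obstruction}, which uses a degeneration of codimension two.

The paper is divided according to these two situations:
\begin{itemize}
\item[] \textbf{Case A.} $X$ is a smooth weighted complete intersection;
\item[] \textbf{Case B.} $X$ is one of the hypersurfaces in Theorem~\ref{theorem:singular}.
\end{itemize}
They are treated in Sections~\ref{section:case-a} and \ref{section:case-b}, respectively.
Section~\ref{section:tools} collects the tools that we need.

Here is the idea of the proof of Theorem~\ref{theorem:smooth}.
For a fixed system of equations of $X$, the Donaldson--Futaki invariant extends to a piecewise linear function of the weights given to the variables.
We change these weights by raising the smallest ones and lowering the largest ones.
The cost of the first operation is bounded because $X$ misses the orbifold points of the ambient space.
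The gain from the second one is at least as large, because the partial derivatives of an equation of $X$ cannot all vanish at a point of $X$.
This use of partial derivatives goes back to the classical GIT stability of smooth hypersurfaces;
for GIT stability of smooth complete intersections in a fixed projective space, see \cite{Ben}.

We stress what is not proved here.
Theorem~\ref{theorem:smooth} does not establish K-stability of all smooth Fano complete intersections,
since a degeneration of a complete intersection need not be a complete intersection.
Likewise, Proposition~\ref{proposition:obstruction} is only a necessary condition.
By \cite{LXZ}, if $X$ is not K-stable, then $\delta(X)\leqslant 1$ is computed by a divisor $E$ with $\mathrm{gr}_E R$ finitely generated.
Thus, by Corollary~\ref{corollary:smooth}, the first problem would be solved by a positive answer to

\begin{question}
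If $X$ is smooth and $\delta(X)\leqslant 1$, can one choose $E$ so that $\mathrm{gr}_E R$ is a complete intersection?
\end{question}

\section{Basic tools}
\label{section:tools}

We keep the notation $X$, $R$, $n$, $I$ and $\mu$ of Section~\ref{section:intro}, and put $\widehat{X}=\mathrm{Spec}(R)$.
By a \emph{presentation} of $R$, we mean an isomorphism of graded rings
$$
R\cong\mathbb{C}[x_1,\ldots,x_N]/(F_1,\ldots,F_c),\qquad N-c=n+1,
$$
where $x_i$ has degree $a_i>0$, and $F_j$ is homogeneous of degree $d_j>0$.
From now on, the letters $N$, $c$, $a_i$ and $d_j$ refer to an arbitrary presentation.
It need not be minimal: the polynomials $F_j$ may have \emph{linear terms}, that is, monomials consisting of a single variable to the first power.
The Hilbert series of $R$ is
$$
H(z)=\frac{\prod_j(1-z^{d_j})}{\prod_i(1-z^{a_i})},
$$
so that the equality $I=\sum a_i-\sum d_j$ holds for every presentation.
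Since $X$ is quasismooth, the differentials $dF_1,\ldots,dF_c$ are linearly independent at every point of $\widehat{X}\setminus\{0\}$.

Let $w=(w_1,\ldots,w_N)\in\mathbb{R}^N$. We refer to $w_i$ as the \emph{weight} of $x_i$, and to $a_i$ as its \emph{degree}.
For a polynomial $F$, let $w(F)$ be the smallest weight of a monomial of $F$, with $w(0)=+\infty$.
The \emph{initial form} $\mathrm{in}_w(F)$ is the sum of the terms of this weight.
We say that $w$ is \emph{reduced} if none of the forms $\mathrm{in}_w(F_j)$ has a linear term.
Put $a=(a_1,\ldots,a_N)$ and
\begin{equation}
\label{equation:D}
D(w)=\sum_{i=1}^N\Big(1-\frac{\mu}{a_i}\Big)w_i-\sum_{j=1}^c\Big(1-\frac{\mu}{d_j}\Big)w(F_j).
\end{equation}
The function $D$ is continuous, piecewise linear and positively homogeneous.
Since
$$
\sum_i(a_i-\mu)-\sum_j(d_j-\mu)=I-(n+1)\mu=0,
$$
we also have
\begin{equation}
\label{equation:shift}
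D(w+\lambda a)=D(w)\quad\text{for every $\lambda\in\mathbb{R}$}.
\end{equation}

Every $w\in\mathbb{Z}^N$ defines a decreasing filtration on the polynomial ring, and hence on its quotient $R$.
If $w$ is proportional to $a$, then the resulting test configuration is trivial.

\begin{lemma}
\label{lemma:presentation}
If $w\in\mathbb{Z}^N$ and the forms $\mathrm{in}_w(F_1),\ldots,\mathrm{in}_w(F_c)$ are a regular sequence,
then they generate the ideal of $\mathrm{gr}\,R$.
Conversely, every complete intersection degeneration arises in this way from some presentation and some reduced $w$,
with $N$ equal to the embedding dimension of $\mathrm{gr}\,R$.
\end{lemma}

\begin{proof}
The quotient of the polynomial ring by the initial forms surjects onto $\mathrm{gr}\,R$, and both rings have Hilbert series $H(z)$.
This proves the first assertion.

For the converse, choose a minimal system of bihomogeneous generators of $\mathrm{gr}\,R$.
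The ideal of relations among them is generated by a bihomogeneous regular sequence without linear terms.
Lift the generators to $R$. Since the filtration is finite in each degree, the lifts generate $R$ as a filtered algebra,
and each relation lifts to a relation $F_j$ after adding terms of larger weight.
The polynomials $F_j$ form a regular sequence, because their initial forms do.
Comparing Hilbert series again, we see that they generate the ideal of $R$.
\end{proof}

Let $h(k)=\dim R_k$, and let $W(k)$ be the sum of the weights of $(\mathrm{gr}\,R)_k$.
As in \cite{BHJ}, the Donaldson--Futaki invariant $\mathrm{DF}$ is defined by the expansion
$$
\frac{W(k)}{kh(k)}=\mathrm{const}-\frac{\mathrm{DF}}{2k}+O\big(k^{-2}\big)
$$
for sufficiently divisible $k$.
The variety $X$ is K-unstable if $\mathrm{DF}<0$ for some test configuration.
In this case, it has no K\"ahler--Einstein metric by \cite{Ber}.
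The next lemma is a version of Lu's formula \cite{Lu}; compare \cite[\S4.4]{CXY}.

\begin{lemma}
\label{lemma:DF}
If $w\in\mathbb{Z}^N$ and the forms $\mathrm{in}_w(F_j)$ are a regular sequence, then $\mathrm{DF}=D(w)$.
\end{lemma}

\begin{proof}
Put $t_j=w(F_j)$, $A=\sum w_i-\sum t_j$ and $B=\sum w_i/a_i-\sum t_j/d_j$.
Differentiating the bigraded Hilbert series of $\mathrm{gr}\,R$, we get
$$
\sum_k W(k)z^k=H(z)\Bigg(\sum_i\frac{w_iz^{a_i}}{1-z^{a_i}}-\sum_j\frac{t_jz^{d_j}}{1-z^{d_j}}\Bigg).
$$
Let $\zeta$ be a root of unity of order $m>1$. The order of the pole of $H$ at $\zeta$ is
$$
\#\big\{i : m\mid a_i\big\}-\#\big\{j : m\mid d_j\big\}.
$$
This number does not exceed the dimension of the fixed locus of $\zeta$ on $\widehat{X}$, which is at most $n-1$ because $X$ is well-formed.
Thus, the poles at $z\ne 1$ contribute $O(k^{n-2})$ to $h(k)$, and $O(k^{n-1})$ to $W(k)$.

For $z=e^{-\epsilon}$, we have $H(z)=C\epsilon^{-n-1}(1+I\epsilon/2+O(\epsilon^2))$ with $C>0$,
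and the second factor above is $B/\epsilon-A/2+O(\epsilon)$. Hence
\begin{align*}
h(k)&=\frac{C}{n!}\Big(k^n+\frac{nI}{2}k^{n-1}\Big)+O\big(k^{n-2}\big),\\
W(k)&=\frac{C}{n!}\Big(\frac{B}{n+1}k^{n+1}+\frac{IB-A}{2}k^n\Big)+O\big(k^{n-1}\big).
\end{align*}
Dividing, we obtain $\mathrm{DF}=A-\mu B=D(w)$.
\end{proof}

Applied to a non-minimal presentation of a hypersurface, this formula gives the following obstruction.

\begin{proposition}
\label{proposition:obstruction}
Suppose that $X$ is a hypersurface of degree $d$ in $\mathbb{P}(a_1,\ldots,a_{n+2})$ given by $Mq+G=0$,
where $M$ is a monomial, and $q$ is a non-zero polynomial of degree $e>0$ that involves none of the variables of $M$.
Let $w\in\mathbb{Z}^{n+2}$, and let $\gamma$ be a positive integer such that
$$
t:=w(M)+w(q)+\gamma\leqslant w(G).
$$
If
\begin{equation}
\label{equation:obstruction}
\sum_{i}\Big(1-\frac{\mu}{a_i}\Big)w_i+\Big(1-\frac{\mu}{e}\Big)\gamma-\Big(1-\frac{\mu}{d}\Big)t<0,
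\end{equation}
then $X$ is K-unstable.
\end{proposition}

\begin{proof}
Add a variable $y$ of degree $e$ and weight $w(q)+\gamma$, and present $R$ by the polynomials $F_1=q-y$ and $F_2=My+G$.
Their initial forms are $\mathrm{in}_w(q)$ and $My+G_t$, where $G_t$ is the part of $G$ of weight $t$.
A common factor of these forms does not involve $y$, so it divides both $M$ and $\mathrm{in}_w(q)$, and is constant.
Thus, Lemma~\ref{lemma:DF} applies, and $\mathrm{DF}$ is the left-hand side of \eqref{equation:obstruction}.
\end{proof}

In Case B, we also need the following well-known inequality.

\begin{lemma}
\label{lemma:parameters}
Let $g_1,\ldots,g_k$ be homogeneous polynomials of positive degrees in $P=\mathbb{C}[x_1,\ldots,x_k]$ whose only common zero is the origin.
Then, for every $w\in\mathbb{R}^k$, one has
$$
\sum_{i=1}^k\frac{w(g_i)}{\deg g_i}\leqslant\sum_{i=1}^k\frac{w_i}{a_i}.
$$
\end{lemma}

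\begin{proof}
The ring $P$ is a free $\mathbb{C}[g_1,\ldots,g_k]$-module with a finite homogeneous basis $\{b_l\}$.
The products $b_lg_1^{m_1}\cdots g_k^{m_k}$ of degree at most $m$ form a basis of the space of polynomials of degree at most $m$.
Their average weight is $\frac{m}{k+1}\sum w(g_i)/\deg g_i+o(m)$.
No basis has larger total weight than the monomial one, whose average weight is $\frac{m}{k+1}\sum w_i/a_i+o(m)$.
\end{proof}

\section{Case A}
\label{section:case-a}

In this section, we suppose that $X$ is smooth.
A smooth well-formed weighted complete intersection misses the singular locus of its ambient space, see \cite[\S2]{PS}.
Hence $\mathbb{C}^*$ acts freely on $\widehat{X}\setminus\{0\}$. This property does not depend on the presentation of $R$.

Fix a presentation. For a non-empty set $S\subset\{1,\ldots,N\}$, let $J(S)$ be the set of all $j$
such that $F_j$ has a monomial involving only the variables $x_i$ with $i\in S$. Put
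$$
\Delta(S)=\sum_{j\in J(S)}(d_j-1)-\sum_{i\in S}(a_i-1).
$$
The divisibility conditions used in the next proof are standard; finer consequences of them can be found in \cite{PST}.

\begin{lemma}
\label{lemma:Delta}
One has $\Delta(S)\geqslant 0$.
Suppose that $\Delta(S)=0$, and that no $F_j$ has a linear term $x_i$ with $i\in S$.
Then $J(S)$ is empty, and $a_i=1$ for every $i\in S$.
\end{lemma}

\begin{proof}
For $m>1$, consider the coordinate subspace with coordinates $x_i$ such that $i\in S$ and $m\mid a_i$.
It meets $\widehat{X}$ only at the origin, since the action is free.
A polynomial $F_j$ vanishes identically on this subspace unless $j\in J(S)$ and $m\mid d_j$. Therefore
\begin{equation}
\label{equation:divisibility}
\#\big\{i\in S : m\mid a_i\big\}\leqslant\#\big\{j\in J(S) : m\mid d_j\big\}.
\end{equation}
Multiply this by Euler's function $\varphi(m)$, and sum over $m>1$.
Since $\sum_{m\mid b,\,m>1}\varphi(m)=b-1$, we get $\Delta(S)\geqslant 0$.

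If $\Delta(S)=0$, then \eqref{equation:divisibility} is an equality for every $m>1$.
Choose $i\in S$ with $a_i$ maximal. Taking $m=d_j$, we see that $d_j\leqslant a_i$ for every $j\in J(S)$.
If $a_i>1$, then the $x_i$-axis does not lie in $\widehat{X}$, so some $F_j$ contains a power of $x_i$.
This has to be a linear term, which is excluded. Hence $a_i=1$.
Now every $F_j$ with $j\in J(S)$ has degree one, and so has a forbidden linear term. Thus, $J(S)$ is empty.
\end{proof}

For $S=\{1,\ldots,N\}$, we have $\Delta(S)=n+1-I$. Applying the lemma to a minimal presentation, we recover the familiar bound
\begin{equation}
\label{equation:mu}
0<\mu\leqslant 1,\quad\text{with $\mu=1$ only if $X\cong\mathbb{P}^n$}.
\end{equation}
In particular, all the coefficients $1-\mu/a_i$ and $1-\mu/d_j$ in \eqref{equation:D} are non-negative.

We say that $w\in\mathbb{R}^N$ is \emph{normalized} if $\min w_i=0$ and $w\ne 0$. For such a vector, put
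$$
\rho=\max_i w_i,\qquad S=\{i : w_i=0\},\qquad T=\{i : w_i=\rho\},\qquad t_j=w(F_j).
$$
Then $J(S)=\{j : t_j=0\}$. Put $p=|S|-|J(S)|$. Define vectors $\alpha$ and $\beta$ in $\mathbb{R}^N$ by
$$
\alpha_i=\begin{cases}a_i&\text{if $i\in S$},\\ 0&\text{otherwise},\end{cases}
\qquad\qquad
\beta_i=\begin{cases}1&\text{if $i\in T$},\\ 0&\text{otherwise}.\end{cases}
$$
For any $\xi\in\mathbb{R}^N$ and all sufficiently small $\epsilon>0$, one has
$$
(w+\epsilon\xi)(F_j)=t_j+\epsilon\,t_j'(\xi),\qquad\text{where }\ t_j'(\xi)=\xi\big(\mathrm{in}_w(F_j)\big).
$$
Hence $D(w+\epsilon\xi)=D(w)+\epsilon D'(\xi)$, where
$$
D'(\xi)=\sum_i\Big(1-\frac{\mu}{a_i}\Big)\xi_i-\sum_j\Big(1-\frac{\mu}{d_j}\Big)t_j'(\xi).
$$

\begin{lemma}
\label{lemma:moves}
Let $w$ be normalized and reduced. Then the following assertions hold.
\begin{enumerate}
\item One has $D'(\alpha)\leqslant(1-\mu)p-\Delta(S)$.
\item If $t_j<\rho$ for all $j$, then $D'(-\beta)\leqslant-(1-\mu)|T|$.
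\item If $p\geqslant 1$, then $t_j\leqslant\rho$ for all $j$.
\item Suppose that $p\geqslant 1$, and $t_j=\rho$ for some $j$. Then $|T|\geqslant p$,
one has $t_j'(\alpha-\beta)\geqslant 0$ for all $j$, and
\begin{multline*}
\qquad -D'(\alpha-\beta)=(1-\mu)\big(|T|-p\big)+\Delta(S)\\
+\mu\sum_{i\in T}\Big(1-\frac{1}{a_i}\Big)+\sum_{j\notin J(S)}\Big(1-\frac{\mu}{d_j}\Big)t_j'(\alpha-\beta).
\end{multline*}
In particular, $D'(\alpha-\beta)\leqslant 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $j\in J(S)$, then $\mathrm{in}_w(F_j)$ involves only variables from $S$, so that $t_j'(\alpha)=t_j'(\alpha-\beta)=d_j$. Note that
\begin{equation}
\label{equation:cost}
\sum_{i\in S}(a_i-\mu)-\sum_{j\in J(S)}(d_j-\mu)=(1-\mu)p-\Delta(S).
\end{equation}
Since $t_j'(\alpha)\geqslant 0$ for all $j$, this proves (1).
Under the assumption of (2), no variable from $T$ occurs in an initial form.
Hence $D'(-\beta)=-\sum_{i\in T}(1-\mu/a_i)$, which proves (2).

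Suppose that $p\geqslant 1$. Consider the cone
$$
Z=\widehat{X}\cap\big\{x_i=0\ \text{for all $i\notin S$}\big\}.
$$
It is given by $|J(S)|$ equations in $|S|$ variables, so that $\dim Z\geqslant p\geqslant 1$.
At a non-zero point of $Z$, we have $dF_j\ne 0$ for every $j$.
Therefore, $F_j$ contains a monomial $x_iM$, where $M$ involves only variables from $S$.
Then $t_j\leqslant w_i\leqslant\rho$, which proves (3).

Now let $t_j=\rho$. In this case, every such monomial of $F_j$ has $i\in T$.
Thus, the $|T|$ homogeneous polynomials $\partial F_j/\partial x_i$ with $i\in T$ have no common zeros on $Z\setminus\{0\}$.
None of them is a non-zero constant, because $w$ is reduced. Hence $|T|\geqslant\dim Z\geqslant p$.

Finally, consider a monomial of any initial form. If it has no variable from $T$, then its $(\alpha-\beta)$-weight is non-negative.
Otherwise, by (3), it equals $x_iM$, where $i\in T$, and $M$ involves only variables from $S$.
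Since $w$ is reduced, we have $M\ne 1$. So the $(\alpha-\beta)$-weight of $x_iM$ is $\deg M-1\geqslant 0$.
The formula in (4) follows from \eqref{equation:cost}.
\end{proof}

\begin{proposition}
\label{proposition:nonnegative}
For every presentation of $R$ and every $w\in\mathbb{R}^N$, one has $D(w)\geqslant 0$.
\end{proposition}

\begin{proof}
Suppose that this fails, and choose a presentation for which it fails with $N$ as small as possible.

We claim that every $w$ with $D(w)<0$ is reduced.
Indeed, let $x_i$ be a linear term of $\mathrm{in}_w(F_j)$.
After scaling, we have $F_j=x_i-G$, where $G$ does not involve $x_i$, and $w(G)\geqslant w_i=w(F_j)$.
Substituting $G$ for $x_i$ in the other equations, we get a presentation with $N-1$ variables.
This substitution does not decrease the weights of the remaining equations.
Moreover, the contributions of $x_i$ and $F_j$ to \eqref{equation:D} cancel, because $a_i=d_j$.
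So the function $D$ of the new presentation also takes a negative value, contrary to the choice of $N$.

By \eqref{equation:shift} and homogeneity, the minimum of $D$ on the cube $[0,1]^N$ is negative.
Every point of minimum has a coordinate equal to $1$, since otherwise we could rescale it.
Every point of minimum also has a coordinate equal to $0$.
Otherwise, subtracting a small multiple of $a$ would give a point of minimum with all coordinates less than $1$.

Let $w$ be a point of minimum. It is normalized and reduced, and $\rho=1$. Put
$$
\xi=\begin{cases}
\alpha&\text{if $p\leqslant 0$},\\
-\beta&\text{if $p\geqslant 1$, and $t_j<1$ for all $j$},\\
\alpha-\beta&\text{if $p\geqslant 1$, and $t_j=1$ for some $j$}.
\end{cases}
$$
By Lemmas~\ref{lemma:Delta} and \ref{lemma:moves}, these cases cover all possibilities, and $D'(\xi)\leqslant 0$.
For small $\epsilon>0$, the point $w+\epsilon\xi$ lies in the cube, so it is again a point of minimum.
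But it has no coordinate equal to $0$ in the first case, and no coordinate equal to $1$ in the other two cases. This is a contradiction.
\end{proof}

It remains to study when $D$ vanishes. We say that $w$ is \emph{critical} if it is normalized, reduced, and $D(w)=0$.

\begin{lemma}
\label{lemma:critical}
Suppose that $\mu<1$, and $w$ is critical. Then $J(S)$ is empty, $|T|=|S|$, and $a_i=1$ for all $i\in T$.
Furthermore, $D'(\alpha-\beta)=0$, and for all $j$ one has $t_j\leqslant\rho$ and $t_j'(\alpha-\beta)=0$.
\end{lemma}

\begin{proof}
By Proposition~\ref{proposition:nonnegative}, we have $D'(\xi)\geqslant 0$ for every $\xi$.
A linear term $x_i$ with $i\in S$ would have weight zero, and so would belong to an initial form.
Hence there are no such terms, and by Lemma~\ref{lemma:Delta} the equality $\Delta(S)=0$ implies that $J(S)$ is empty.

If $p\leqslant 0$, then Lemma~\ref{lemma:moves}(1) gives $\Delta(S)=0$, so that $p=|S|\geqslant 1$, which is absurd. Thus, $p\geqslant 1$.
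By Lemma~\ref{lemma:moves}(2) and (3), we have $t_j\leqslant\rho$ for all $j$, with equality for some $j$.
Therefore, all the non-negative summands in Lemma~\ref{lemma:moves}(4) vanish. This gives the remaining assertions.
\end{proof}

\begin{proposition}
\label{proposition:quadric}
If $\mu<1$ and some presentation of $R$ has a critical vector, then $X$ is a quadric.
\end{proposition}

\begin{proof}
Let $w$ be critical. Since $w$ is reduced, we have $d_j\geqslant 2$ for all $j$.
For $0\leqslant\sigma\leqslant\rho/2$, define $w^\sigma$ by
$$
w_i^\sigma=\max\Big\{0,\ \min\big\{w_i-\sigma a_i,\ \rho-2\sigma\big\}\Big\}.
$$
We claim that, for all such $\sigma$,
\begin{equation}
\label{equation:path}
D(w^\sigma)=0\qquad\text{and}\qquad w^\sigma(F_j)=t_j-\sigma d_j\ \text{ for all $j$}.
\end{equation}
These conditions are closed, and they hold for $\sigma=0$.
So it suffices to show that if they hold for some $\sigma<\rho/2$, then they hold for all slightly larger values.

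The vector $w^\sigma$ is normalized. Its largest coordinate is $\rho-2\sigma$, because $a_i=1$ for $i\in T$.
It is also reduced. Indeed, if $x_i$ is a linear term of $F_j$, then $a_i=d_j\geqslant 2$ and $w_i>t_j$, so that
$$
w_i^\sigma\geqslant w_i-\sigma a_i>t_j-\sigma d_j=w^\sigma(F_j).
$$
Hence $w^\sigma$ is critical. By Lemma~\ref{lemma:critical}, its largest coordinates belong to variables of degree one.
When $\sigma$ increases slightly, these coordinates therefore decrease at rate $2$.
The zero coordinates stay zero, and any other coordinate decreases at rate $a_i$.
In other words, for small $\epsilon>0$, we have
$$
w^{\sigma+\epsilon}=w^\sigma+\epsilon(\alpha^\sigma-\beta^\sigma-a),
$$
where $\alpha^\sigma$ and $\beta^\sigma$ are the vectors attached to $w^\sigma$.
Now \eqref{equation:path} for $\sigma+\epsilon$ follows from Lemma~\ref{lemma:critical} and \eqref{equation:shift}. The claim is proved.

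Since $w^{\rho/2}=0$, we obtain $t_j=\rho d_j/2$. But $t_j\leqslant\rho$, so that $d_j=2$ and $t_j=\rho$ for every $j$.
In particular, any linear term of $F_j$ would belong to its initial form, so there are no linear terms.
If $a_i>1$, then some $F_j$ contains a power of $x_i$, which would be a linear term.
Hence all $a_i$ equal $1$, and $X$ is an intersection of $c\geqslant 1$ quadrics in $\mathbb{P}^{N-1}$.

Suppose that $c\geqslant 2$. Since $J(S)$ is empty, the cone $\widehat{X}$ contains the coordinate subspace $Z$ with coordinates $x_i$, $i\in S$.
Along $Z$, the differential of $\lambda_1F_1+\lambda_2F_2$ is given by its partial derivatives with respect to the variables from $T$.
These are $|T|=|S|$ linear forms on $Z$. Their determinant vanishes for some $(\lambda_1,\lambda_2)\ne(0,0)$.
This gives a singular point of $\widehat{X}\setminus\{0\}$, which is impossible. Thus, $c=1$.
\end{proof}

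\begin{proof}[Proof of Theorem~\ref{theorem:smooth}]
By Lemmas~\ref{lemma:presentation} and \ref{lemma:DF}, a complete intersection degeneration has $\mathrm{DF}=D(w)$
for some presentation and some reduced $w$. This number is non-negative by Proposition~\ref{proposition:nonnegative}.
Suppose that it is zero, and the degeneration is non-trivial. Then $w$ is not proportional to $a$,
and $w-\lambda a$ is critical for $\lambda=\min(w_i/a_i)$.
By \eqref{equation:mu} and Proposition~\ref{proposition:quadric}, the variety $X$ is a projective space or a quadric.
\end{proof}

\section{Case B}
\label{section:case-b}

Put $s=n-6\geqslant 2$. We use variables $x_1,\ldots,x_s$ of degree $3$, variables $z_1,\ldots,z_6$ of degree $5$,
a variable $u$ of degree $14$, and a variable $v$ of degree $21$.
Every polynomial of degree $45$ has the form
\begin{multline}
\label{equation:f}
f=\ell(x)v^2+\ell'(x)u^3+uv\,q(z)+v\big(A_{3,3}+A_{8,0}\big)+u^2B_{4,1}\\
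+u\big(C_{2,5}+C_{7,2}\big)+G_{15,0}+G_{10,3}+G_{5,6}+g(z).
\end{multline}
Here $\ell$ and $\ell'$ are linear forms, $q$ is a quadratic form, $g$ is a form of degree $9$,
and the subscripts indicate the ordinary bidegree in $x$ and $z$. Let $X$ be the hypersurface $f=0$.

The base locus of these polynomials is $\{x=z=0\}$. Along it, the differential of $f$ is $v^2d\ell+u^3d\ell'$.
By Bertini's theorem, the general $X$ is quasismooth.
The cone $\widehat{X}$ has dimension $s+7$.
For $m=2,3,5,7$, the subspaces fixed by the roots of unity of order $m$ have dimensions $1$, $s+1$, $6$ and $2$, respectively.
So every quasismooth $X$ is well-formed. We have
$$
I=3s+20,\qquad \mu=\frac{3s+20}{s+7}<3,\qquad \varepsilon:=1-\frac{\mu}{3}=\frac{1}{3(s+7)}.
$$

\begin{proposition}
\label{proposition:unstable}
Every quasismooth $X$ is K-unstable.
\end{proposition}

\begin{proof}
After a linear change of variables, we may assume that $\ell$ and $\ell'$ depend only on $x_1$ and $x_2$. Put
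$$
w(x_1)=w(x_2)=6,\quad w(x_i)=1\ \text{ for $i\geqslant 3$},\quad w(z_k)=0,\quad w(u)=-2,\quad w(v)=-3.
$$
By \eqref{equation:f}, the polynomial $G=f-uv\,q$ satisfies $w(G)\geqslant 0$.
If $q\ne 0$, we apply Proposition~\ref{proposition:obstruction} with $M=uv$, $e=10$, $\gamma=5$ and $t=0$.
The left-hand side of \eqref{equation:obstruction} is
\begin{multline*}
(s+10)\varepsilon-2\Big(1-\frac{\mu}{14}\Big)-3\Big(1-\frac{\mu}{21}\Big)+5\Big(1-\frac{\mu}{10}\Big)\\
=(s+10)\varepsilon-\frac{3\mu}{14}=-\frac{13s+40}{42(s+7)}<0.
\end{multline*}
If $q=0$, then $w(f)\geqslant 0$. By Lemma~\ref{lemma:DF}, the hypersurface degeneration given by $w$
has $\mathrm{DF}$ smaller than the number just computed.
\end{proof}

Next, we show that no hypersurface degeneration detects this instability when $f$ is general.
By Lemmas~\ref{lemma:presentation} and \ref{lemma:DF}, we have to prove that $D(w)>0$ for every $w$ not proportional to $a$,
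in every system of homogeneous coordinates.
A change of coordinates is a composition of linear changes of $x$ and of $z$, rescalings of $u$ and $v$, and a substitution
\begin{equation}
\label{equation:substitution}
u\mapsto u+r_{3,1},\qquad v\mapsto v+r_{7,0}+r_{2,3}.
\end{equation}
This substitution preserves $\ell$, $q$ and $g$, and replaces $A_{3,3}$ by $A_{3,3}+2\ell r_{2,3}+qr_{3,1}$.

Suppose that $\ell\ne 0$, and that $q=\sum q_{kl}z_kz_l$ is non-degenerate. Let $(q^{kl})$ be the inverse of the symmetric matrix $(q_{kl})$.
For a polynomial $b$ that is a cubic form in $z$, define its harmonic part by
$$
\mathcal{H}(b)=b-\frac{q}{16}\sum_{k,l}q^{kl}\frac{\partial^2b}{\partial z_k\partial z_l}.
$$
One checks that $\mathcal{H}(qz_k)=0$ for every $k$. Hence the polynomial
$$
\overline{A}=\mathcal{H}(A_{3,3})\big|_{\ell=0}\in\mathrm{Sym}^3\mathbb{C}^{s-1}\otimes\mathrm{Sym}^3\mathbb{C}^6
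$$
is preserved by \eqref{equation:substitution}. Thus, the following conditions do not depend on the coordinates:
\begin{enumerate}
\item[(a)] the hypersurface $X$ is quasismooth (so that $\ell\ne 0$), and $q$ is non-degenerate;
\item[(b)] the form $g$ is semistable for $\mathrm{SL}_6$;
\item[(c)] the form $\overline{A}$ is stable for $\mathrm{SL}_{s-1}\times\mathrm{SL}_6$.
\end{enumerate}
These conditions are open, and they hold for general $f$. To see this for (c), take $\ell=x_1$, $q=z_1z_2+z_3z_4+z_5z_6$ and
$$
A_{3,3}=\big(x_2^3+\cdots+x_s^3\big)\big(z_1^3+\cdots+z_6^3\big).
$$
Then $\overline{A}=A_{3,3}$ is a product of two stable forms in separate variables, so it is stable by the Hilbert--Mumford criterion.

Suppose that (a), (b) and (c) hold. Fix coordinates and a weight vector $w$.
We may replace a variable of smallest weight in $\ell$ by $\ell$ itself, since this does not change the filtration.
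So we assume that $\ell=x_1$. Put
$$
t=w(f),\qquad U=w(u),\qquad V=w(v),\qquad L=w(x_1).
$$
Let $\bar{x}$ be the average weight of $x_2,\ldots,x_s$, and let $\bar{z}$ be the average weight of $z_1,\ldots,z_6$.
Put $\eta=2\bar{z}-w(q)$. Looking at a non-zero term of $\det(q_{kl})$, we see that $\eta\geqslant 0$.

\begin{lemma}
\label{lemma:five}
The following inequalities hold:
\begin{align}
t&\leqslant U+V+2\bar{z}-\eta,\label{equation:1}\\
t&\leqslant 2V+L,\label{equation:2}\\
t&\leqslant V+3\bar{x}+3\bar{z}+6\eta,\label{equation:3}\\
t&\leqslant 9\bar{z},\label{equation:4}\\
(4s+7)t&\leqslant 15V+60L+60(s-1)\bar{x}.\label{equation:5}
\end{align}
If \eqref{equation:3} is an equality, then $x_2,\ldots,x_s$ all have weight $\bar{x}$, and $z_1,\ldots,z_6$ all have weight $\bar{z}$.
\end{lemma}

\begin{proof}
The terms $uv\,q$ and $x_1v^2$ give \eqref{equation:1} and \eqref{equation:2}.
The inequality \eqref{equation:4} follows from (b) and the Hilbert--Mumford criterion.

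Put $\omega_k=w(z_k)-\bar{z}$, so that $\sum\omega_k=0$, and $\omega_k+\omega_l\geqslant-\eta$ whenever $q_{kl}\ne 0$.
If $q^{kl}\ne 0$, then a non-zero term of the corresponding cofactor gives $-\omega_k-\omega_l\geqslant-5\eta$.
Hence $w(\mathcal{H}(b))\geqslant w(b)-6\eta$ for every $b$. Therefore
$$
t\leqslant V+w(A_{3,3})\leqslant V+w(\overline{A})+6\eta.
$$
By (c), we have $w(\overline{A})\leqslant 3\bar{x}+3\bar{z}$, with equality only if the weights are constant on both groups of variables.
This proves \eqref{equation:3} and the last assertion.

The subspace $z=u=0$ is the fixed locus of the cube roots of unity, which preserve $f$.
So the derivatives of $f$ with respect to $u$ and $z_k$ vanish on it.
By (a), the restriction $f_0$ of $f$ to this subspace has an isolated critical point at the origin.
The derivative $\partial f_0/\partial x_i$ has degree $42$ and weight at least $t-w(x_i)$,
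while $\partial f_0/\partial v$ has degree $24$ and weight at least $t-V$.
Put $\Sigma=L+(s-1)\bar{x}$. Then Lemma~\ref{lemma:parameters} gives
$$
\frac{st-\Sigma}{42}+\frac{t-V}{24}\leqslant\frac{\Sigma}{3}+\frac{V}{21},
$$
which is \eqref{equation:5}.
\end{proof}

\begin{proposition}
\label{proposition:ambient}
If (a), (b) and (c) hold, then $D(w)>0$ unless $w$ is proportional to $a$.
\end{proposition}

\begin{proof}
Put
\begin{gather*}
\theta_1=1-\frac{\mu}{14},\qquad \theta_2=\frac{6s+33}{7(4s+17)(s+7)},\qquad \theta_3=\frac{(s-1)\theta_2}{3},\\
\theta_4=\frac{1}{9}\Big(4-\frac{37\mu}{35}-3\theta_3\Big),\qquad \theta_5=\frac{\varepsilon-\theta_2}{60}.
\end{gather*}
Since $3(6s+33)<7(4s+17)$, we have $0<\theta_2<\varepsilon$, and hence $\theta_3<\frac{1}{9}$.
As $\mu<3$, all five numbers are positive, and
$$
\theta_1>\frac{11}{14}>\frac{2}{3}>6\theta_3.
$$
A direct computation gives
\begin{align*}
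\theta_1+2\theta_2+\theta_3+15\theta_5&=1-\frac{\mu}{21},& \theta_2+60\theta_5&=\varepsilon,\\
2\theta_1+3\theta_3+9\theta_4&=6\Big(1-\frac{\mu}{5}\Big),& 3\theta_3+60(s-1)\theta_5&=(s-1)\varepsilon.
\end{align*}
Add the inequalities \eqref{equation:1}--\eqref{equation:5} with coefficients $\theta_1,\ldots,\theta_5$. We obtain
$$
\Theta t\leqslant\sum_i\Big(1-\frac{\mu}{a_i}\Big)w_i-(\theta_1-6\theta_3)\eta,
$$
where $\Theta=\theta_1+\theta_2+\theta_3+\theta_4+(4s+7)\theta_5$, and the sum runs over all $n+2$ variables.
For $w=a$, all five inequalities are equalities and $\eta=0$. This gives $45\Theta=\sum(a_i-\mu)=45-\mu$. Consequently,
$$
D(w)\geqslant(\theta_1-6\theta_3)\eta\geqslant 0.
$$

Suppose that $D(w)=0$. Then $\eta=0$, and \eqref{equation:1}--\eqref{equation:5} are equalities.
Subtracting a multiple of $a$ from $w$, we may assume that $\bar{z}=0$.
Then $t=0$, $L=-2V$, $\bar{x}=-V/3$ and $U=-V$. Now \eqref{equation:5} gives $V=0$.
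By the last assertion of Lemma~\ref{lemma:five}, we conclude that $w=0$.
\end{proof}

Theorem~\ref{theorem:singular} follows from Propositions~\ref{proposition:unstable} and \ref{proposition:ambient}.

\begin{remark}
Proposition~\ref{proposition:obstruction} also applies when only two of the $a_i$ exceed $1$.
Let $X$ be a general hypersurface of degree $6k+1$ in $\mathbb{P}(1^s,2k,3k)$, where $k\geqslant 6$ and $s>k+1$.
It is quasismooth and well-formed, with $\mu=\frac{s-k-1}{s+1}<1$. Its equation can be written as
$$
x_1v^2+x_2u^3+uv\,q(x)+u^2h_1(x)+vh_2(x)+uh_3(x)+h_4(x)=0,
$$
where $\deg q=k+1$. Give $x_1$, $x_2$, $u$, $v$ the weights $2$, $1$, $-1$, $-2$, give the other variables weight zero, and take $\gamma=1$.
Then $t=-2$, and the left-hand side of \eqref{equation:obstruction} equals
$$
3(1-\mu)-\mu\cdot\frac{6k^2-31k-7}{6k(k+1)(6k+1)}.
$$
Thus, $X$ is K-unstable for all sufficiently large $s$, although the Lichnerowicz inequality is strict.
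\end{remark}

\end{document}
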